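\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title{The Maximum Dimension of a Simple Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The dimension of a simple game is the least number of weighted voting games needed to write it as an intersection. Let $d(n)$ be the largest dimension of a simple game with $n$ players, and let $M_n=\binom{n}{\lfloor n/2\rfloor}$. The lower bound $d(n)\ge M_n/n$ dates from the early 1980s, and the best upper bound so far, due to Olsen, exceeds it by a factor of order $\sqrt n$. We prove that $d(n)\le(2+o(1))M_n/n$. Hence $d(n)=\Theta(2^n/n^{3/2})$, and $d(n)$ is determined asymptotically within a factor of two. Any constant smaller than $2$ would improve the Johnson bound for constant weight codes. We also determine the largest dimension of a complete simple game up to logarithmic factors: it is $2^n/n^{5/2+o(1)}$.
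\end{abstract}

\section{Introduction}\label{s-intro}

Many voting rules accept a proposal only if it passes several weighted votes, for instance one that counts states and one that counts their inhabitants. Every monotone rule can be put in this form. We ask how many weighted votes this may take.

A \emph{simple game} $(N,v)$ has a set $N=\{1,\dots,n\}$ of \emph{players} and a function $v:2^N\to\{0,1\}$ that is monotone under inclusion and satisfies $v(\emptyset)=0$ and $v(N)=1$. A \emph{coalition} $S\subseteq N$ \emph{wins} if $v(S)=1$ and \emph{loses} otherwise. The game is a \emph{weighted voting game} if there are weights $p\in\R_+^n$ and a quota $q>0$ such that $S$ wins exactly when $p(S)=\sum_{i\in S}p(i)\ge q$. A coalition wins in the \emph{intersection} of several games if it wins in each of them. The \emph{dimension} of a simple game, introduced by Taylor and Zwicker~\cite{TZ93}, is the least $d$ for which the game is an intersection of $d$ weighted voting games. We write $d(n)$ for the largest dimension of a simple game with $n$ players, and we put
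\[
M_n=\binom{n}{\lfloor n/2\rfloor},\qquad\text{so that}\qquad M_n\le 2^n\sqrt{\tfrac{2}{\pi n}}\quad\text{and}\quad M_n\sim 2^n\sqrt{\tfrac{2}{\pi n}}.
\]

The following known example~\cite{HIP81,ZT83,OKM16} has a large dimension. Let $n\ge2$, and let $\cF$ be a nonempty family of coalitions of size $\lfloor n/2\rfloor$ in which any two members have a symmetric difference of size at least~$4$. Let a coalition lose if it is contained in a member of $\cF$. Two members of $\cF$ both become winning when they trade one player each. The trade preserves their total weight, so they cannot lose in the same game of an intersection. Hence the dimension is at least $|\cF|$. In coding theory the largest possible size of $\cF$ is denoted by $A(n,4,\lfloor n/2\rfloor)$. Classifying the coalitions of size $\lfloor n/2\rfloor$ by the sum of their elements modulo $n$, as in~\cite{GS80}, gives
\begin{equation}\label{e-lower}
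d(n)\ \ge\ A(n,4,\lfloor n/2\rfloor)\ \ge\ M_n/n .
\end{equation}

In the other direction, one game for each maximal losing coalition is enough, so $d(n)\le M_n$~\cite{TZ99}. Olsen~\cite{Ol17} showed that $d(n)\le K(n)$, where $K(n)$ is the least number of Hamming balls of radius~$1$ that cover $\{0,1\}^n$. As $K(n)\sim 2^n/n$~\cite{KP88}, this leaves a gap of order $\sqrt n$, which he calls the dimensionality gap.

\smallskip\noindent
{\it Problem 1 (see \cite{Ol17}).} What is the order of growth of $d(n)$?

\subsection{Our Results}

In Section~\ref{s-two} we solve Problem~1 by proving that $d(n)\le 5\cdot2^n/n^{3/2}$ for all $n$. The key fact is that two weighted voting games suffice for all losing coalitions in the product of a Hamming ball and a chain, however long the chain is.

In Section~\ref{s-sharp} we cover $2^N$ by such products with almost no waste. Together with (\ref{e-lower}) this yields our main result,
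\[
\frac{M_n}{n}\ \le\ d(n)\ \le\ (2+o(1))\,\frac{M_n}{n}.
\]
The right-hand side agrees asymptotically with the Johnson bound~\cite{Jo62}, which states that $A(n,4,\lfloor n/2\rfloor)\le M_n/(\lceil n/2\rceil+1)$. By (\ref{e-lower}), the constant $2$ cannot be lowered without improving that bound by a constant factor.

In Section~\ref{s-complete} we turn to \emph{complete} simple games. In these games the players can be numbered so that $v(S\cup\{i\})\ge v(S\cup\{j\})$ whenever $i<j$ and $i,j\notin S$. For the largest dimension $d_c(n)$ of a complete simple game we prove
\[
d_c(n)=\Omega\Big(\frac{2^n}{n^{5/2}\log n}\Big)\qquad\text{and}\qquad d_c(n)=O\Big(\frac{2^n\log^4 n}{n^{5/2}}\Big).
\]
So in the worst case completeness saves a factor of $n$, up to logarithms.

In Section~\ref{s-algo} we show that each game in the representation of Section~\ref{s-two} can be computed in polynomial time. Section~\ref{s-concl} lists what remains open.

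\subsection{Related Work}

Our starting point is the work of Hof, Kern, Kurz and Paulusma~\cite{HKKP18} on how far a simple game can be from a weighted voting game. They use the critical threshold value $\alpha$ and name the dimension as the alternative measure, recording that its maximum is $2^{n-o(n)}$. For $\alpha$, the tight bound $n/4$ was obtained afterwards together with Pashkovich~\cite{HKKPP}.

In threshold logic and integer programming the dimension is called the threshold number. It is the number of linear inequalities needed to describe a set of $0$--$1$ vectors. Without monotonicity its maximum is $2^{n-1}$, as shown by Jeroslow~\cite{Je75}. In the monotone case, the bound $M_n/n$ goes back to Hammer, Ibaraki and Peled~\cite{HIP81} and to Zuev and Trishin~\cite{ZT83}. Olsen, Kurz and Molinero~\cite{OKM16} derived it in the language of simple games. The dimension of actual voting rules has been studied as well. For the Council of the European Union with the population data of 2014 it equals~$8$~\cite{KW21,LM26}.

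O'Dwyer and Slinko~\cite{OS17} showed that $d_c(n)$ grows exponentially. Kurz~\cite{Ku21} constructed complete simple games of dimension at least $2^{n/2-o(n)}$ with two types of players. He also gave a counting argument which, applied to intersections, yields $d_c(n)=\Omega(2^n/n^{7/2})$. We know of no earlier upper bound on $d_c(n)$ of smaller order than the one for $d(n)$.

Our proofs build on several known ideas. Chain decompositions have been used for monotone Boolean functions at least since Hansel~\cite{Ha66}. Lemmas~\ref{l-add} and~\ref{l-remove} extend Olsen's treatment of a single Hamming ball~\cite{Ol17}. The lower bound in Section~\ref{s-complete} uses Chow's uniqueness argument~\cite{Ch61}. Finally, Gunby, He, Narayanan and Spiro~\cite{GHNS23} proved that an antichain with minimum distance at least~$3$ has $O(2^n/n^{3/2})$ members. That packing bound has the same order as our covering bound, but it does not bound the dimension.

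\section{Two Complementary Cases}\label{s-two}

Fix a simple game $(N,v)$ and let $\cL$ be its family of losing coalitions. As in~\cite{KW21}, we call $\cF\subseteq\cL$ \emph{separable} if there are $p\in\R^n_+$ and $q>0$ such that
\begin{itemize}
\item $p(L)<q$ for all $L\in\cF$, and
\item every coalition $S$ with $p(S)<q$ loses in $(N,v)$.
\end{itemize}
The dimension is the least number of separable families that cover $\cL$. A single losing coalition $L$ is separable: take $q=1$, weight $0$ on $L$ and weight $1$ elsewhere. Subfamilies of separable families, including the empty one, are separable.

We write $S+a$ for $S\cup\{a\}$ and $S-a$ for $S\setminus\{a\}$. The \emph{distance} of two sets is the size of their symmetric difference. The \emph{ball} in $2^X$ with centre $C\subseteq X$ consists of the subsets of $X$ at distance at most~$1$ from $C$.

For the next two lemmas, split $N$ into disjoint sets $X$ and $Y=\{y_1,\dots,y_t\}$, put $Y_j=\{y_1,\dots,y_j\}$ for $0\le j\le t$, and fix $C\subseteq X$. We treat the upper and the lower half of the ball with centre $C$ separately.

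\subsection{Adding a Player}

\begin{lemma}\label{l-add}
The losing coalitions of the form $C\cup Y_j$ or $(C+a)\cup Y_j$, where $a\in X\setminus C$ and $0\le j\le t$, form a separable family.
\end{lemma}

\begin{proof}
We may assume that $C$ loses, as otherwise the family is empty. Let $\theta_0$ be the largest $j$ for which $C\cup Y_j$ loses. Let $A$ be the set of $a\in X\setminus C$ for which $C+a$ loses. For $a\in A$, let $\theta(a)\le\theta_0$ be the largest $j$ for which $(C+a)\cup Y_j$ loses. Put $q=2^{t+2}$ and
\[
p(y_j)=2^j\quad(1\le j\le\theta_0),\qquad p(a)=q-2^{\theta(a)+1}\quad(a\in A).
\]
Give weight $0$ to the players of $C$ and weight $q$ to all remaining players. For $j\le\theta_0$ we have $p(Y_j)=2^{j+1}-2$. Hence every member of the family has weight less than $q$.

Now let $p(S)<q$. Then $S\subseteq C\cup A\cup Y_{\theta_0}$. Each player of $A$ has weight at least $q/2$, so $S$ contains at most one of them. If it contains none, then $S\subseteq C\cup Y_{\theta_0}$. If it contains $a\in A$, then it contains no $y_j$ with $j>\theta(a)$, so $S\subseteq(C+a)\cup Y_{\theta(a)}$. In both cases $S$ loses. \qed
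\end{proof}

\subsection{Removing a Player}

\begin{lemma}\label{l-remove}
The losing coalitions of the form $(C-a)\cup Y_j$, where $a\in C$ and $0\le j\le t$, form a separable family.
\end{lemma}

\begin{proof}
Let $A$ be the set of $a\in C$ for which $C-a$ loses. We may assume that $A\ne\emptyset$. For $a\in A$, let $\theta(a)$ be the largest $j$ for which $(C-a)\cup Y_j$ loses. Insert the players of $A$ into the list $y_1,\dots,y_t$ so that the players of $Y$ preceding $a$ are exactly those of $Y_{\theta(a)}$. Give weight $2^k$ to the $k$th player of the resulting list, and put $q=p(A)$. Give weight $0$ to the players of $C\setminus A$ and weight $q$ to those of $X\setminus C$.

We have $p(S)<q$ if and only if $S\subseteq C\cup Y$ and $p(S\cap Y)<p(A\setminus S)$. The weights in the last inequality are distinct powers of~$2$. So it holds if and only if some $a\in A\setminus S$ comes after all players of $S\cap Y$ in the list. Thus $p(S)<q$ if and only if $S\subseteq(C-a)\cup Y_{\theta(a)}$ for some $a\in A$. \qed
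\end{proof}

\subsection{Combining the Two Cases}

For $\cX\subseteq2^X$ and $\cY\subseteq2^Y$ we write $\cX\times\cY=\{S\cup T\mid S\in\cX,\ T\in\cY\}$. Every chain in $2^Y$ is contained in $\{Y_0,\dots,Y_t\}$ for a suitable numbering of $Y$. So the two lemmas give the following result.

\begin{proposition}\label{p-product}
If $\cX$ can be covered by $k$ balls and $\cY$ by $w$ chains, then the losing coalitions in $\cX\times\cY$ can be covered by $2kw$ separable families.
\end{proposition}

This is already enough to solve Problem~1.

\begin{theorem}\label{t-order}
Every simple game with $n$ players has dimension at most $5\cdot2^n/n^{3/2}$. Consequently, $d(n)=\Theta(2^n/n^{3/2})$.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial. For $n\ge2$, choose an integer $r\ge0$ such that $x=2^r/n$ lies in $[\frac37,\frac67]$, and let $|X|=2^r-1$. The Hamming code covers $2^X$ by $2^{|X|-r}$ balls. The family $2^Y$ can be partitioned into $M_{|Y|}$ chains~\cite{BTK51}, and $|Y|>(1-x)n$. By Proposition~\ref{p-product}, the dimension is at most
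\[
2\cdot2^{|X|-r}M_{|Y|}\ \le\ \frac{2\sqrt{2/\pi}}{x\sqrt{1-x}}\cdot\frac{2^n}{n^{3/2}}.
\]
On $[\frac37,\frac67]$ we have $x\sqrt{1-x}\ge6/(7\sqrt7)$, so the first fraction is less than~$5$. The second statement now follows from (\ref{e-lower}). \qed
\end{proof}

A simple game is \emph{constant-sum} if $v(S)+v(N\setminus S)=1$ for all $S$. This restriction does not change the order of growth. Hence neither does a restriction to the larger classes of proper or of strong games.

\begin{corollary}
The largest dimension of a constant-sum simple game with $n$ players is $\Theta(2^n/n^{3/2})$.
\end{corollary}

\begin{proof}
Add two players $y,z$ to a simple game $(N,v)$. For $S\subseteq N$, give $S$, $S+y$, $S+z$ and $S+y+z$ the values $0$, $v(S)$, $1-v(N\setminus S)$ and $1$. This defines a constant-sum simple game. Restricting any representation of it to the coalitions $S+y$, and dropping the games in which all of these win, gives a representation of $(N,v)$. So the maximum lies between $d(n-2)$ and $d(n)$. \qed
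\end{proof}

\section{A Bound within a Factor of Two}\label{s-sharp}

The proof of Theorem~\ref{t-order} has to compromise. Balls are efficient when $X$ contains nearly all players, and chains are efficient when $Y$ does. We avoid this by letting the split vary over $2^N$. We divide most of the players into many blocks and build about $M_n$ chains, most of which change in only a few blocks. The chains come in large parallel bundles, so that all other players are available for the balls.

We use the following two results.
\begin{itemize}
\item[(A)] (De Bruijn, Tengbergen and Kruyswijk~\cite{BTK51}.) For nonnegative integers $r_j$, the box $\prod_j\{-r_j,\dots,r_j\}$ can be partitioned into paths such that each step of a path increases one coordinate by~$1$, and each path contains exactly one point with coordinate sum~$0$.
\item[(B)] (Kabatyanskii and Panchenko~\cite{KP88}.) $K(t)=(1+o(1))2^t/t$ as $t\to\infty$.
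\end{itemize}
For $\cX\subseteq2^X$, let $\cX^+$ consist of the subsets of $X$ at distance at most $1$ from a member of $\cX$.

\begin{lemma}\label{l-cover}
Every $\cX\subseteq 2^X$ can be covered by at most $|\cX^+|\,K(|X|)/2^{|X|}$ balls.
\end{lemma}

\begin{proof}
Translate an optimal covering of $2^X$ by taking the symmetric difference with a uniformly random subset of $X$. Keep the balls with centre in $\cX^+$. They cover $\cX$, and their expected number is the stated bound. \qed
\end{proof}

\subsection{Labelling a Block}\label{s-label}

Let $B$ be an ordered set of even size $b$. We recall the chain partition of $2^B$ due to Greene and Kleitman~\cite{GK76}. Write $S\subseteq B$ as a word with a closing bracket for each member and an opening bracket for each non-member, and match brackets in the usual way. Let $2h(S)$ be the number of unmatched brackets, and put $g(S)=|S|-b/2$. The sets with the same matched pairs as $S$ form a chain on which $g$ takes each of the values $-h(S),\dots,h(S)$ once. We call these chains \emph{bracket chains}. For $k\ge0$, exactly $\binom{b}{b/2+k}$ of them have $h\ge k$.

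Adding or removing one element changes $h$ by at most~$1$. Indeed, let $\sigma_k$ be the number of opening minus the number of closing brackets among the first $k$ symbols. Then $2h=\sigma_b-2\min_{0\le k\le b}\sigma_k$. Turning a closing bracket into an opening one increases $\sigma_b$ by $2$ and the minimum by $0$, $1$ or~$2$.

Fix $\eta\in(0,1]$ and an integer $R\ge1$. Let $s=s(b)=2u+1$ be an odd integer with $s\sim\eta\sqrt b/2$ as $b\to\infty$, and put $t_i=is+u$ for $0\le i\le R$. If a bracket chain has $h\ge t_0$, its \emph{rank} is the largest $r\in\{0,\dots,R\}$ with $h\ge t_r$. A set $S$ gets the \emph{label} $(r,i)$, where $i\in\{-r,\dots,r\}$, if its bracket chain has rank $r$ and $|g(S)-is|\le u$. All other sets get the label~$*$. Thus a bracket chain of rank $r$ contains exactly $s$ consecutive sets with label $(r,i)$, for each $i\in\{-r,\dots,r\}$.

Put $\xi(S)=i$ if $S$ has label $(r,i)$, and $\xi(S)=0$ if $S$ has label $*$. Call $S$ \emph{unstable} if some subset of $B$ at distance~$1$ from $S$ has a different label. Let $\varphi$ be the standard normal density.

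\begin{lemma}\label{l-label}
Let $S\subseteq B$ be uniformly random, and let $b\to\infty$.
\begin{enumerate}
\item[(i)] The probability that $S$ is unstable tends to $0$.
\item[(ii)] The probability that $S$ has label $*$ is at most $\beta+o(1)$, where $\beta=1-\eta\varphi(\eta/2)<1$.
\item[(iii)] $\xi(S)$ converges in distribution to a random variable $\zeta$ on $\{-R,\dots,R\}$ with $\Pr(\zeta=0)>0$ and $\Pr(\zeta=i)=\eta\varphi((|i|+\frac12)\eta)$ for $1\le|i|\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ is unstable, then $|g(S)|$ or $h(S)$ differs by at most $1$ from one of $t_0,\dots,t_R$. This leaves a bounded number of values $k$, all of them $O(\sqrt b)$. For each of these values, both $\Pr(|g|=k)$ and
\[
\Pr(h=k)=\frac{2k+1}{2^b}\left[\binom{b}{\frac b2+k}-\binom{b}{\frac b2+k+1}\right]
=\frac{(2k+1)^2}{\frac b2+k+1}\binom{b}{\frac b2+k}2^{-b}
\]
are $O(1/\sqrt b)$. This proves (i).

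Let $|i|\le R$. The probability that $S$ has a label with second entry $i$ equals $s\binom{b}{b/2+t_{|i|}}2^{-b}$. By the de Moivre--Laplace theorem it tends to $\eta\varphi((|i|+\frac12)\eta)$. This proves (ii) and (iii). \qed
\end{proof}

The variable $\zeta$ has mean $0$. Its variance $\tau^2$ satisfies
\begin{equation}\label{e-var}
\eta^2\tau^2=2\sum_{i=1}^R(i\eta)^2\varphi\big((i+\tfrac12)\eta\big)\,\eta\ \longrightarrow\ \int_{\R}x^2\varphi(x)\,dx=1
\end{equation}
as $\eta\to0$ and $\eta R\to\infty$.

\subsection{Routes}

Let $B_1,\dots,B_m\subseteq N$ be disjoint blocks of size $b$. The \emph{label vector} of a coalition $S$ lists the labels of $S\cap B_1,\dots,S\cap B_m$. Fix a nonempty set $J\subseteq\{1,\dots,m\}$ and ranks $r_j$ for $j\in J$. Consider the label vectors with an entry $(r_j,i_j)$ for each $j\in J$ and the entry $*$ elsewhere. They correspond to the points $(i_j)_{j\in J}$ of a box, which we partition as in (A). We call the resulting paths \emph{routes}. Doing this for all choices of $J$ and the ranks puts every label vector except $(*,\dots,*)$ on exactly one route. The set of routes depends only on $m$ and $R$.

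Let $\rho$ be a route consisting of $|\rho|$ vectors. If $|\rho|>1$, let $J_\rho$ be the set of coordinates that change along $\rho$. If $|\rho|=1$, let $J_\rho$ consist of one element of $J$. In both cases $1\le|J_\rho|\le|\rho|$. Put $Y_\rho=\bigcup_{j\in J_\rho}B_j$ and $X_\rho=N\setminus Y_\rho$. The coalitions with label vector on $\rho$ form a product $\cX_\rho\times\cY_\rho$. Here $\cY_\rho\subseteq2^{Y_\rho}$, and $\cX_\rho\subseteq2^{X_\rho}$ is defined by prescribing one label for each block $B_j$ with $j\notin J_\rho$.

The number of sets with label $(r,i)$ does not depend on $i$. Hence all vectors on $\rho$ occur with the same probability $\pi_\rho$ for a uniformly random coalition. Since each route contains a point with coordinate sum $0$, we obtain
\begin{equation}\label{e-routes}
\sum_\rho|\rho|\,\pi_\rho\le1\qquad\text{and}\qquad\sum_\rho\pi_\rho\le\Pr(\xi_1+\dots+\xi_m=0),
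\end{equation}
where $\xi_1,\dots,\xi_m$ are independent copies of $\xi$.

\begin{lemma}\label{l-tube}
The family $\cY_\rho$ can be partitioned into $|\cY_\rho|/(s|\rho|)$ chains.
\end{lemma}

\begin{proof}
Let $k=|J_\rho|$. Group the members $T$ of $\cY_\rho$ according to the bracket chains that contain the sets $T\cap B_j$, $j\in J_\rho$. Within a group, identify $T$ with the point $(g(T\cap B_j))_{j\in J_\rho}$ of $\mathbb{Z}^k$, so that inclusion becomes the coordinatewise order. The group is then a union of $|\rho|$ cubes with $s^k$ points each. Each cube arises from the previous one by a translation by $s$ in a positive coordinate direction. It suffices to partition this union into $s^{k-1}$ chains.

Consider one cube and identify it with $\{0,\dots,s-1\}^k$. Suppose the route enters it in direction $j$ and leaves it in direction $j'$. For the first and the last cube, choose the missing directions arbitrarily. We partition the cube into $s^{k-1}$ increasing paths that start on the face $x_j=0$ and end on the face $x_{j'}=s-1$. If $j=j'$, we use straight lines. Otherwise we fix all other coordinates. For each $a=0,\dots,s-1$ we let $(x_j,x_{j'})$ run from $(0,a)$ to $(s-1-a,a)$ and from there to $(s-1-a,s-1)$. These $s$ paths partition the square.

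Every point of the entry face starts one path, and every point of the exit face ends one. So the paths of consecutive cubes join up to $s^{k-1}$ chains. \qed
\end{proof}

We can now prove our main result.

\begin{theorem}\label{t-main}
Every simple game with $n$ players has dimension at most $(2+o(1))M_n/n$, where the term $o(1)$ depends only on $n$.
\end{theorem}

\begin{proof}
Let $0<\eps<1$. By (\ref{e-var}) we can fix $\eta$ and $R$ with $\eta\tau\ge1-\eps$. Fix also $m\ge2$ and let $n\to\infty$. We use blocks of size $b=2\lfloor(1-\eps)n/(2m)\rfloor$, so at least $\eps n$ players lie in no block. The number of routes does not depend on $n$.

Consider a route $\rho$. Every member of $\cX_\rho^+\setminus\cX_\rho$ meets some block in an unstable set. So $|\cX^+_\rho|\le|\cX_\rho|+o(2^{|X_\rho|})$ by Lemma~\ref{l-label}(i). Moreover, $|\cX_\rho||\cY_\rho|=|\rho|\pi_\rho2^n$. We apply Proposition~\ref{p-product} with Lemmas~\ref{l-cover} and~\ref{l-tube} and use (B). This covers the losing coalitions with label vector on $\rho$ by at most
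\[
2\cdot(1+o(1))\frac{|\cX_\rho^+|}{|X_\rho|}\cdot\frac{|\cY_\rho|}{s|\rho|}\ \le\ (\pi_\rho+o(1))\,\frac{2^{n+1}}{s\,|X_\rho|}
\]
separable families. If $|\rho|\le\eps m$, then $|X_\rho|\ge(1-\eps)n$. The other routes have $|X_\rho|\ge\eps n$, and by (\ref{e-routes}) their values $\pi_\rho$ sum to at most $1/(\eps m)$.

For the label vector $(*,\dots,*)$ we take $Y=B_1$ and cover $2^Y$ by $M_b$ chains. For large $n$ we have $M_b\le2^b/s$. Let $\cX$ consist of the subsets of $N\setminus B_1$ with label $*$ in all other blocks. By Lemma~\ref{l-label}(i) and (ii), the same argument gives at most $(\beta^{m-1}+o(1))2^{n+1}/(s\eps n)$ separable families.

Let $P_m$ be the probability that $m$ independent copies of $\zeta$ sum to $0$. Adding up, and using (\ref{e-routes}) and Lemma~\ref{l-label}(iii), we get
\[
d(n)\le\frac{2^{n+1}}{sn}\left(\frac{P_m}{1-\eps}+\frac{1}{\eps^2m}+\frac{\beta^{m-1}}{\eps}+o(1)\right).
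\]
Since $s\sim\frac\eta2\sqrt{(1-\eps)n/m}$ and $2^n\sim M_n\sqrt{\pi n/2}$, it follows that
\[
\limsup_{n\to\infty}\frac{n\,d(n)}{M_n}\le\frac{2\sqrt{2\pi m}}{\eta\sqrt{1-\eps}}\left(\frac{P_m}{1-\eps}+\frac{1}{\eps^2m}+\frac{\beta^{m-1}}{\eps}\right).
\]
Now let $m\to\infty$. The variable $\zeta$ is bounded and integer-valued, has mean $0$, and takes both values $0$ and $1$ with positive probability. So the local central limit theorem gives $\sqrt{2\pi m}\,P_m\to1/\tau$. The right-hand side therefore tends to $2/(\eta\tau(1-\eps)^{3/2})\le2(1-\eps)^{-5/2}$. Letting $\eps\to0$ completes the proof. \qed
\end{proof}

\section{Complete Simple Games}\label{s-complete}

In a complete simple game we call $j$ \emph{weaker} than $i$, and $i$ \emph{stronger} than $j$, if $i<j$. A losing coalition remains losing when a member is replaced by a weaker non-member. Throughout this section $n$ is sufficiently large.

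\begin{theorem}\label{t-complete}
There are constants $c_1,c_2>0$ such that
\[
c_1\frac{2^n}{n^{5/2}\log n}\ \le\ d_c(n)\ \le\ c_2\frac{2^n\log^4n}{n^{5/2}}.
\]
\end{theorem}

\subsection{The Lower Bound}

Put $r(S)=\sum_{i\in S}(n+1-i)$. For a uniformly random coalition, $r$ has variance at most $n^3/4$. By Chebyshev's inequality, some level $\cV=\{S\mid r(S)=k\}$ has at least $2^n/(4n^{3/2})$ members. In particular, $0<k<r(N)$.

Let $t=\lceil2n\log_2n\rceil$. A \emph{cap} is a family $\cH\subseteq\cV$ of size $t$ for which some $p\in\R^n$ satisfies $p(S)<p(T)$ for all $S\in\cH$ and $T\in\cV\setminus\cH$. Such a family is the unique minimizer of $\sum_{S\in\cH}p(S)$ among the subfamilies of $\cV$ of size $t$. This sum depends only on how many members of $\cH$ contain each player. So these $n$ numbers determine the cap, and there are at most $(t+1)^n$ caps.

A uniformly random subfamily $\cF\subseteq\cV$ contains a cap with probability at most $(t+1)^n2^{-t}=o(1)$. Hence we can fix a family $\cF\subseteq\cV$ with $|\cF|\ge|\cV|/2$ that contains no cap. Let $S$ lose if and only if $r(S)<k$ or $S\in\cF$. Adding a player, or replacing a player by a stronger one, strictly increases $r$. So this is a complete simple game.

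Suppose that weights $p$ and a quota $q$ separate $t$ members of $\cF$. Perturb $p$ so that all coalitions get different weights and all strict inequalities between weights of coalitions are preserved. The $t$ lightest members of $\cV$ now form a cap. Their original weights were less than $q$, so they lose and thus lie in $\cF$, a contradiction. Therefore the dimension is at least $|\cF|/t$, which proves the lower bound.

\subsection{The Upper Bound}

Fix a complete simple game $(N,v)$. We first cover the losing coalitions that remain losing however a short interval of players is rearranged. We then show that almost all other losing coalitions are concentrated around a small family, so that they can be covered greedily.

Let $i<j$. We call $\{i,j\}$ \emph{low} in $S$ if $S\cap\{i,j\}=\{j\}$, and \emph{high} if $S\cap\{i,j\}=\{i\}$. \emph{Raising} it means replacing $j$ by $i$, and \emph{lowering} it means replacing $i$ by $j$. We call $\{i,j\}$ \emph{pivotal} at $S$ if it is low or high in $S$ and the corresponding replacement changes the value of $S$.

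Let $S$ be uniformly random, and let $x_i=1$ if $i\in S$ and $x_i=-1$ otherwise. Put $\chi_i=\E[v(S)x_i]$, which is nonnegative by monotonicity. Completeness gives
\begin{equation}\label{e-pivot}
\Pr(\{i,j\}\text{ is pivotal at }S)=\chi_i-\chi_j\qquad(i<j).
\end{equation}
Thus $\chi_1\ge\dots\ge\chi_n$. The $x_i$ are orthonormal, so $\sum_i\chi_i^2\le1$ and $\chi_i\le1/\sqrt i$.

Put
\[
k=\lfloor n/5\rfloor,\qquad c=\lceil2\log_2n\rceil,\qquad m=\lfloor k/(c^2+c)\rfloor.
\]
Divide the players $k+1,\dots,3k$ into $k$ \emph{pairs} of consecutive players. Among the players after these, choose $m$ disjoint intervals of length $2c^2+2c$, called \emph{windows}. Split window $j$, from strong to weak, into intervals $A_j$, $C_j$, $B_j$ of lengths $c^2$, $2c$, $c^2$. For $1\le i\le c^2$, the $i$th players of $A_j$ and of $B_j$ form the $i$th \emph{link} of window $j$. The pairs span disjoint intervals, and so do the $i$th links of the different windows. Hence (\ref{e-pivot}) yields
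\begin{equation}\label{e-sum}
\begin{aligned}
\E[\text{number of pairs pivotal at }S]&\le1/\sqrt k,\\
\E[\text{number of links pivotal at }S]&\le c^2/\sqrt k.
\end{aligned}
\end{equation}

Suppose that window $j$ has $\ell$ low and $h$ high links in $S$. We call it \emph{good} for $S$ if $\ell\ge h+2c$ and $h\ge c^2/5$. For random $S$, the difference $\ell-h$ is a sum of $c^2$ independent, identically distributed variables with mean $0$ and variance $\frac12$. Also, $h/c^2$ tends to $\frac14$ in probability. By the central limit theorem, there is an absolute constant $\gamma>0$ such that each window is good with probability at least $2\gamma$. These events are independent for different windows.

Call $S$ \emph{typical} if it has at least $\gamma m$ good windows, at least $k/5$ low pairs and at least $k/5$ high pairs. By Chernoff's bound, at most $2^n/n^3$ coalitions are not typical. A losing coalition $S$ is \emph{easy} if, for some $j$, all coalitions of size $|S|$ that agree with $S$ outside $C_j$ lose. It is \emph{hard} if it is typical and not easy.

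\begin{lemma}\label{l-easy}
The easy coalitions can be covered by $2^n/n^3$ separable families.
\end{lemma}

\begin{proof}
Let $S$ be easy because of window $j$, and let $a=|S\cap C_j|$. We use the weights that Kurz~\cite{Ku21} uses for a class of equivalent players: $1$ on $C_j$, $0$ on $S\setminus C_j$ and $a+1$ elsewhere, with quota $a+1$. Then $S$ has weight $a$, and every coalition of weight at most $a$ loses. The weights and the quota depend only on $j$, $a$ and $S\setminus C_j$. So there are at most $m(2c+1)2^{n-2c}\le2^n/n^3$ choices. \qed
\end{proof}

For the hard coalitions we use the following separable families.

\begin{lemma}\label{l-star}
For every coalition $Z$, the losing coalitions that arise from $Z$ by raising one pair form a separable family.
\end{lemma}

\begin{proof}
Let these coalitions be $Z-a_i+b_i$ for $i=1,\dots,t$, where $b_1<a_1<\dots<b_t<a_t$ and, without loss of generality, $t\ge1$. By completeness, $Z$ loses, and so does $Z-a_i+b_j$ whenever $i\le j$. Put $q=2$, $p(a_i)=2^{-i}$ and $p(b_i)=1+2^{-i}$. Give weight $0$ to the other players of $Z$ and weight $2$ to all remaining players. Then $p(Z-a_i+b_i)=2-2^{-t}<q$.

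Let $p(S)<2$. Then either $S\subseteq Z$ or $S\setminus Z=\{b_j\}$ for some $j$. In the second case $S$ misses some $a_i$ with $i\le j$, because $p(\{a_1,\dots,a_j,b_j\})=2$. Thus $S\subseteq Z-a_i+b_j$. In both cases $S$ loses. \qed
\end{proof}

We write $Z\sim S$ if $Z$ arises from $S$ by raising or lowering one pair. The next lemma makes precise in which sense the hard coalitions are concentrated.

\begin{lemma}\label{l-weight}
There is a function $\omega:2^N\to[0,2]$ such that
\[
\sum_{Z\subseteq N}\omega(Z)=O\Big(\frac{2^n\log^3n}{n^{3/2}}\Big)\qquad\text{and}\qquad\sum_{Z\sim S}\omega(Z)\ge\frac{\gamma k}{25}\quad\text{for every hard }S.
\]
\end{lemma}

\begin{proof}
Suppose that window $j$ is good for $S$. Define a random sequence $S=S_0,S_1,\dots,S_c$ by raising, in each step, a uniformly chosen low link of window $j$. Before each step, the numbers $\ell$ and $h$ of low and high links of this window satisfy $\ell>h\ge c^2/5$. Put
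\[
e_j(S)=\Pr\big(v(S_c)\ne v(S)\big),\qquad f_j(S)=\tfrac1k\,\E[\text{number of pairs pivotal at }S_c].
\]
If window $j$ is not good for $S$, put $e_j(S)=f_j(S)=0$. Let $\omega=\frac1m\sum_j(e_j+f_j)$.

We first bound the total weight. Fix $j$, and let $\mu_t(T)$ be the sum of $\Pr(S_t=T)$ over all $S$ for which window $j$ is good. We claim that $\mu_t\le1$ for $0\le t\le c$. This is clear for $t=0$. A coalition that can be reached in the next step has $h+1$ high and $\ell-1$ low links in window $j$, for some $\ell>h$. It has $h+1$ possible predecessors, each of which moves to it with probability $1/\ell\le1/(h+1)$. The claim follows by induction.

A step changes the value of the coalition only if it raises a pivotal link, and each link is chosen with probability at most $5/c^2$. So the claim and (\ref{e-sum}) give
\[
2^{-n}\sum_S\sum_je_j(S)\le c\cdot\frac5{c^2}\cdot\frac{c^2}{\sqrt k}=\frac{5c}{\sqrt k},\qquad
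2^{-n}\sum_Sf_j(S)\le\frac1{k^{3/2}}\quad\text{for each }j.
\]
As $m=\Theta(n/c^2)$, this proves the first statement.

Now let $S$ be hard, and let window $j$ be good for $S$. We show that every outcome $T=S_c$ wins. We have $T=(S\setminus B')\cup A'$, where $A'\subseteq A_j\setminus S$ and $B'\subseteq B_j\cap S$ both have size $c$. Any coalition $S'$ of size $|S|$ that agrees with $S$ outside $C_j$ has the form $(S\setminus D)\cup D'$, where $D\subseteq C_j\cap S$ and $D'\subseteq C_j\setminus S$ have the same size $a\le c$. In $T$, replace $a$ players of $A'$ by $D'$, replace $D$ by $a$ players of $B'$, and replace the rest of $A'$ by the rest of $B'$. This produces $S'$, and each player is replaced by a weaker one. So if $T$ were losing, then $S$ would be easy.

Let $P$ be a low pair and $P'$ a high pair in $S$. We indicate raising $P$ by $\uparrow$ and lowering $P'$ by $\downarrow$. Pairs are disjoint from windows. Hence window $j$ is also good for $S^\uparrow$ and $S^\downarrow$, and the same random choices lead from these coalitions to $T^\uparrow$ and $T^\downarrow$. By completeness, the sequence
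\[
S^\downarrow,\quad T^\downarrow,\quad T^{\downarrow\uparrow},\quad T^\uparrow
\]
starts with a losing coalition and ends with a winning one. Therefore $v(S^\downarrow)\ne v(T^\downarrow)$, or $P$ is pivotal at $T^\downarrow$, or $P'$ is pivotal at $T^\uparrow$. We add the probabilities of these three events and sum over all choices of $(P,P')$, of which there are at least $k^2/25$. This gives
\[
\frac{k^2}{25}\ \le\ \sum_{P'}\big(k\,e_j(S^\downarrow)+k\,f_j(S^\downarrow)\big)+\sum_Pk\,f_j(S^\uparrow)\ \le\ k\sum_{Z\sim S}\big(e_j(Z)+f_j(Z)\big).
\]
At least $\gamma m$ windows are good for $S$, so the second statement follows. \qed
\end{proof}

Let $w=\sum_Z\omega(Z)$.

\begin{lemma}\label{l-greedy}
Every nonempty family $\cH$ of hard coalitions has a separable subfamily with at least $\gamma^2k|\cH|/(5000\,w)$ members.
\end{lemma}

\begin{proof}
Let $d^\uparrow(Z)$ and $d^\downarrow(Z)$ be the numbers of members of $\cH$ that arise from $Z$ by raising and by lowering one pair, respectively. Put $\Delta=\max_Zd^\uparrow(Z)\ge1$. Both $\sum_Zd^\uparrow(Z)$ and $\sum_Zd^\downarrow(Z)$ are at most $k|\cH|$. Moreover,
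\[
\sum_Zd^\uparrow(Z)\big(d^\uparrow(Z)-1\big)=\sum_Zd^\downarrow(Z)\big(d^\downarrow(Z)-1\big),
\]
since both sides count those $(S,S')\in\cH^2$ for which $S'$ arises from $S$ by raising one pair and lowering another. Hence $\sum_Zd^\uparrow(Z)^2$ and $\sum_Zd^\downarrow(Z)^2$ are both at most $\Delta k|\cH|$. Also, $\sum_Z\omega(Z)^2\le2w$. Lemma~\ref{l-weight} and the Cauchy--Schwarz inequality now give
\[
\Big(\frac{\gamma k|\cH|}{25}\Big)^2\le\Big(\sum_Z\omega(Z)\big(d^\uparrow(Z)+d^\downarrow(Z)\big)\Big)^2\le2w\cdot4\Delta k|\cH|.
\]
So $\Delta\ge\gamma^2k|\cH|/(5000\,w)$, and Lemma~\ref{l-star} provides a separable subfamily of size $\Delta$. \qed
\end{proof}

We apply Lemma~\ref{l-greedy} repeatedly to the hard coalitions that are not yet covered. After at most $\lceil15000\,w\ln n/(\gamma^2k)\rceil$ rounds, no more than $2^n/n^3$ of them remain. We cover these, and the losing coalitions that are not typical, one at a time. Together with Lemma~\ref{l-easy}, this covers $\cL$ by
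\[
O\Big(\frac{w\log n}{n}+\frac{2^n}{n^3}\Big)=O\Big(\frac{2^n\log^4n}{n^{5/2}}\Big)
\]
separable families. This completes the proof of Theorem~\ref{t-complete}. \qed

\section{Algorithmic Aspects}\label{s-algo}

Computing the dimension of a given game is NP-hard~\cite{DW06}. The representation in Theorem~\ref{t-order}, although exponentially long, is easy to access. We assume that $v$ is given by an oracle.

\begin{proposition}
The games in the proof of Theorem~\ref{t-order} can be chosen with integer weights and quotas of at most $2^{n+2}$. Each of them can be computed in polynomial time with $O(n\log n)$ evaluations of $v$. Given a losing coalition $L$, one of these games in which $L$ loses can be found within the same bounds.
\end{proposition}

\begin{proof}
Use the bracket chains of $2^Y$, whose definition also applies if $|Y|$ is odd~\cite{GK76}, and extend each to a maximal chain by a fixed rule. A game is specified by a Hamming codeword, a bracket chain and a choice between Lemmas~\ref{l-add} and~\ref{l-remove}. The proofs of these lemmas give integer weights and quotas of at most $2^{n+2}$. The set $A$ requires at most $n$ evaluations of $v$, and each value $\theta_0$ or $\theta(a)$ is found by binary search. Given $L$, we obtain the codeword and the relevant lemma by decoding $L\cap X$, and the chain by matching the brackets of $L\cap Y$. \qed
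\end{proof}

\section{Conclusions}\label{s-concl}

We have determined the largest dimension of a simple game within a factor of $2+o(1)$, and that of a complete simple game within a polylogarithmic factor. Passing to the dual game $v^*(S)=1-v(N\setminus S)$ preserves weightedness and completeness, and it turns intersections into unions. So Theorems~\ref{t-order}--\ref{t-complete} also hold for the \emph{codimension}, the least number of weighted voting games whose union is the given game.

We have not determined the limit of $n\,d(n)/M_n$, nor shown that it exists. By (\ref{e-lower}) and Theorem~\ref{t-main}, it equals $2$ if the Johnson bound for $A(n,4,\lfloor n/2\rfloor)$ is asymptotically tight. It would be interesting to know whether $d(n)\sim A(n,4,\lfloor n/2\rfloor)$ in any case. For complete simple games, it remains open whether the logarithmic factors in Theorem~\ref{t-complete} can be removed.

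\end{document}
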